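\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{probl}[thm]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\step}{\rightsquigarrow}

\begin{document}

\title{\Large Undecidability of comparing two fixed digraphs in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Lin, Ma and Wei proved that no algorithm decides whether a given linear combination of digraph homomorphism densities is non-negative on all tournaments.
We show that two fixed digraphs suffice: there are digraphs $A$ and $B$ for which it is undecidable, given a rational number $c$, whether $t(A,T)\leq c\cdot t(B,T)$ holds for every tournament $T$.
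In fact, the positive real numbers that occur as the best constant in such an inequality are exactly the left computably enumerable ones.
The undecidability persists for regular tournaments and with an error term $o(1)$.
It cannot occur with a single density, nor when $B$ is a tournament or is acyclic.
\end{abstract}

\section{Introduction}

A {\it homomorphism} from a digraph $D$ to a tournament $T$ is a map $V(D)\to V(T)$ that sends arcs to arcs. We write $\hom(D,T)$ for the number of such maps, and call
\[
t(D,T):=\frac{\hom(D,T)}{|V(T)|^{|V(D)|}}
\]
the {\it homomorphism density} of $D$ in $T$. The same definitions apply to undirected graphs.

Many extremal statements are linear inequalities between these densities, and one would like to verify them mechanically. For graphs, Hatami and Norine~\cite{HN} showed that this is impossible. Blekherman, Raymond and Wei~\cite{BRW} did so for graphs with real edge weights. The tournament case was settled by Chen, Lin, Ma and Wei.

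\begin{thm}[\cite{CLMW}]\label{thm:old}
It is undecidable, given digraphs $D_1,\dots,D_k$ and integers $c_1,\dots,c_k$, whether $\sum_{i=1}^k c_i\, t(D_i,T)\geq 0$ for all tournaments $T$.
\end{thm}

These proofs start from Hilbert's tenth problem, and both the number of terms and the (di)graphs grow with the input polynomial. Very recently, R.~Chen~\cite{RC} showed that the comparison $t(H_1,G)\leq t(H_2,G)$ of two input graphs is undecidable, and so is the comparison of two monomials in four fixed graph densities when the exponents are the input. Konstantinidis, Li and Mogavero~\cite{KLM} obtained a related result for conjunctive queries. Written in linear form, all these inequalities involve graphs that change with the input. This leaves the following question.

\begin{probl}\label{prob}
Fix digraphs $D_1,\dots,D_k$. Is there an algorithm that receives only the rational coefficients $c_1,\dots,c_k$ and decides whether $\sum_{i} c_i\, t(D_i,T)\geq 0$ for all tournaments $T$?
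\end{probl}

The first nontrivial case is $k=2$. It concerns the {\it best constant}
\[
\kappa(A,B):=\inf\{c\geq 0:\ t(A,T)\leq c\cdot t(B,T)\text{ for all tournaments }T\}\in[0,\infty].
\]
For graphs, the analogous constant is always $1$ or $\infty$: large cliques give ratios tending to $1$, and tensor powers make any ratio above $1$ arbitrarily large. So for graphs the case $k=2$ has a positive answer. For tournaments the situation is very different.

A real number is {\it computable} if an algorithm approximates it to any requested precision. It is {\it left computably enumerable} ({\it left-c.e.}) if it is the limit of a computable non-decreasing sequence of rationals. By listing all tournaments, we see that every finite value of $\kappa$ is left-c.e. Our main result says that there is no other restriction.

\begin{thm}\label{thm:main}
For every left-c.e.\ real $\alpha>0$, there are connected oriented graphs $A$ and $B$ of the same order with the following properties.
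\begin{enumerate}
\item Every tournament $T$ satisfies $t(A,T)\leq \alpha\cdot t(B,T)$.
\item For every $0\leq c<\alpha$, there are $\varepsilon>0$ and arbitrarily large regular tournaments $T$ with $t(A,T)\geq c\cdot t(B,T)+\varepsilon$.
\end{enumerate}
In particular, a positive real number is of the form $\kappa(A,B)$ if and only if it is left-c.e.
\end{thm}

Some left-c.e.\ reals are not computable~\cite{Sp}. Hence Problem~\ref{prob} has a negative answer already for $k=2$, and we obtain the following strengthening of Theorem~\ref{thm:old}.

\begin{cor}\label{cor:fixed}
There are two fixed digraphs $A$ and $B$ for which the following problem is undecidable.
\begin{itemize}
\item[-] {\rm Instance}: A positive rational number $c$.
\item[-] {\rm Question}: Does $t(A,T)\leq c\cdot t(B,T)$ hold for all tournaments $T$?
\end{itemize}
It remains undecidable if $T$ ranges over regular tournaments only, or if an additive error $o(1)$ is allowed as $|V(T)|\to\infty$, or both.
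\end{cor}

The infimum of a linear combination of densities can be approximated by sampling, even though its sign cannot be decided. Hypergraph Tur\'an densities behave in the same way, as shown by Li and Liu~\cite{LL}. For best constants, approximation fails as well.

\begin{cor}\label{cor:approx}
Let $\rho\geq 1$ be any constant. No algorithm, given digraphs $A,B$ with $0<\kappa(A,B)<\infty$, approximates $\kappa(A,B)$ within a factor of $\rho$.
\end{cor}

Corollary~\ref{cor:fixed} is sharp in two respects. The digraph $B$ can be neither a tournament nor acyclic, and one density is not enough even for nonlinear inequalities.

\begin{prop}\label{prop:sharp}
Let $A$, $B$ and $D$ be fixed digraphs.
\begin{enumerate}
\item If $B$ is a tournament or is acyclic, then $\kappa(A,B)$ is infinite or computable, and the problem in Corollary~\ref{cor:fixed} is decidable.
\item It is decidable, given $f\in\mathbb{Z}[x]$, whether $f(t(D,T))\geq 0$ for all tournaments $T$.
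\end{enumerate}
\end{prop}

\section{Preliminaries, Proof Ideas, and Organization}

\subsection{Notations}

Let $\N=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. We write $|D|$ for the number of vertices of a digraph $D$. In a tournament, $[u,v]$ equals $1$ if $u\to v$ and $0$ otherwise. For vertex sets, $X\Rightarrow Y$ means that $x\to y$ for all $x\in X$ and $y\in Y$.

Let $C$ be a finite non-empty set of colors. A {\it colored tournament} is a tournament $G$ together with a map $V(G)\to C$. Color classes may be empty. An {\it $m$-fold blow-up} of $G$ replaces each vertex by an arbitrary tournament on $m$ vertices of the same color, with the arcs between these sets inherited from $G$.

A {\it pattern} over $C$ is an oriented graph $P$ in which every vertex $v$ has a non-empty {\it list} $\cL(v)\subseteq C$. Then $\hom(P,G)$ counts the homomorphisms that send each $v$ to a vertex whose color lies in $\cL(v)$. This count is multiplicative under disjoint unions of patterns. We use two special kinds of pattern.
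\begin{itemize}
\item $P$ is {\it plain} if every list is a single color. If $P$ is plain and no class of $G$ is empty, then $d(P,G)$ is the probability of getting a homomorphism when the vertices of $P$ are sent independently to uniformly random vertices of their own colors.
\item $P$ is {\it proper} if adjacent vertices have disjoint lists. In this case $\hom(P,G)$ does not depend on the arcs inside the color classes, and an $m$-fold blow-up multiplies it by $m^{|P|}$.
\end{itemize}
We omit the host from $\hom$ and $d$ when it is clear.

\subsection{Challenges and proof ideas}

To control a ratio, it is not enough that a halting computation causes some tiny violation. The gain must not shrink as the computation gets longer. This is the first difficulty. Densities can certify that almost every step of a computation is followed by another one, but a single missing step ruins the computation.

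We therefore represent time $i$ by all pairs of vectors with a prescribed difference $v_i$. Such a pair can be moved by a random translation without changing its meaning. This lets us avoid any small defective part of the host, however long the computation is. The device is the self-correction of Blum, Luby and Rubinfeld~\cite{BLR}. The entries of the computation table are read from directions of arcs, and these are never missing in a tournament. The description of a computation by local rules on pairs of times goes back to B\"uchi~\cite{Bu}; computation tables are also used for Tur\'an problems in~\cite{LL}.

The second difficulty is to obtain the constant exactly, although the host may weight its parts unevenly. We let the computation print a graph $H$, and arrange that the ratio to be maximized is governed by the Rayleigh quotient of $H$. The best weighting then gives the largest adjacency eigenvalue $\lambda(H)$. These eigenvalues are plentiful by the following theorem.

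\begin{thm}[Shearer~\cite{Sh}]\label{thm:shearer}
Every real number at least $\sqrt{2+\sqrt5}$ is a limit point of the set $\{\lambda(H): H\text{ is a finite graph}\}$.
\end{thm}

This yields an inequality with many error terms, one for each forbidden configuration. The third difficulty is to get down to one digraph on each side. We give each forbidden configuration a dummy copy, so that a single pattern counts dummy and real copies together. This adapts the ``arena'' that Marcinkowski and Orda~\cite{MO} used for database queries. Finally, colors are simulated by adjacency to a fixed set of roots, in the spirit of~\cite{HN,CLMW}.

\subsection{Organization}

Section~\ref{sec:3} states Main Lemma~\ref{lem:main} and derives Theorem~\ref{thm:main} and its corollaries from it. Section~\ref{sec:4} proves the lemma: the machine is described in Subsection~\ref{sub:machine}, the patterns in Subsection~\ref{sub:patterns} and the nearly extremal hosts in Subsection~\ref{sub:host}, and Subsection~\ref{sub:upper} gives the upper bound. Proposition~\ref{prop:sharp} is proved in Appendix~\ref{app}.

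\section{Proof of Main Theorem, assuming Main Lemma~\ref{lem:main}}\label{sec:3}

The main lemma is a colored version of Theorem~\ref{thm:main} with error terms that vanish on nearly extremal hosts.

\begin{lem}[Main Lemma]\label{lem:main}
Let $\beta\in(3/4,1)$ be left-c.e. There are positive integers $N,r$ and plain proper patterns $A_0,B_0,V_1,\dots,V_r$ of the same order, over a common color set, such that the following hold.
\begin{enumerate}
\item Every colored tournament $G$ satisfies $\hom(A_0,G)\leq\hom(B_0,G)$ and
\begin{equation}\label{eq:error}
\hom(A_0,G)\leq\beta\hom(B_0,G)+N\sum_{i=1}^r\hom(V_i,G).
\end{equation}
\item For every $0\leq c<\beta$, some colored tournament $G$ satisfies $\hom(A_0,G)>c\hom(B_0,G)$ and $\hom(V_i,G)=0$ for all $i\in[r]$.
\end{enumerate}
\end{lem}

We first remove the error terms and then the colors.

\subsection{Removing the error terms}

\begin{lem}\label{lem:absorb}
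Let $\beta\in(3/4,1)$ be left-c.e. There are proper patterns $A_1,B_1$ of the same order, with $A_1$ plain, such that $\hom(A_1,G')\leq\beta\hom(B_1,G')$ for every colored tournament $G'$, and $\beta$ cannot be replaced by a smaller number.
\end{lem}

\begin{proof}
Take the patterns from Lemma~\ref{lem:main}. Let $C$ be their color set and $k$ their order, and put $V_0:=A_0$. Introduce a new color $*$. For $0\leq i\leq r$, obtain $\widehat V_i$ from $V_i$ by adding an {\it apex} of color $*$ with arcs to all other vertices. For each vertex $v$ of $\widehat V_i$, introduce a further color $(i,v)$. Let $C^\circ$ be the set of colors $(i,v)$ with $i\geq1$. We define the following patterns, all of order $k+1$.
\begin{itemize}
\item $V_i^\circ$ is $\widehat V_i$ with each vertex $v$ recolored by $(i,v)$.
\item $V_i^+$ is $\widehat V_i$ with the color $(i,v)$ added to the list of each vertex $v$.
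\item $A_0^\bullet$ is $A_0$ together with an isolated vertex of color $*$.
\item $O$ has the vertices of $\widehat V_0$ and no arcs, and $v$ has the list $\{(0,v)\}\cup C^\circ$.
\end{itemize}
Consider the product
\begin{equation}\label{eq:theta}
\theta:=\frac{\hom(\widehat V_0)}{\hom(A_0^\bullet)}\cdot
\frac{\hom(\widehat V_0)}{\hom(V_0^+)}\cdot
\frac{\hom(V_0^\circ)}{\hom(O)}\cdot
\prod_{i=1}^r\frac{\hom(V_i^\circ)}{\hom(V_i^+)}.
\end{equation}
In each factor the numerator is at most the denominator. Put $M:=4rN$. Let $A_1$ be the disjoint union of $A_0$ and, for each factor of \eqref{eq:theta}, $2M+1$ copies of the pattern in its numerator. Define $B_1$ likewise from $B_0$ and the denominators.

\medskip
\noindent{\bf The upper bound.} Let $G'$ be a colored tournament, and let $G$ be its part with colors in $C$. We may assume $\hom(A_1,G')>0$. Then every factor of \eqref{eq:theta} lies in $[\theta,1]$, and
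\[
\frac{\hom(A_1)}{\hom(B_1)}=q\,\theta^{2M+1},\qquad\text{where } q:=\frac{\hom(A_0,G)}{\hom(B_0,G)}\leq1.
\]
We claim that
\begin{equation}\label{eq:qtheta}
q\,\theta\leq\beta+M(1-\theta).
\end{equation}
This is clear if $\theta<1/2$, so let $\theta\geq1/2$. For every $i$ we have $\hom(V_i^+)\geq\hom(\widehat V_i)+\hom(V_i^\circ)$. The second factor of \eqref{eq:theta} thus gives $\hom(V_0^\circ)\leq\hom(\widehat V_0)$. Let $n_\circ$ be the number of vertices with colors in $C^\circ$. By the third factor, for $i\geq1$,
\[
\hom(V_i^\circ)\leq n_\circ^{k+1}\leq\hom(O)\leq2\hom(V_0^\circ)\leq2\hom(\widehat V_0).
\]
The remaining factors now give, for $i\geq 1$,
\begin{equation}\label{eq:few}
\hom(\widehat V_i)\leq(1/\theta-1)\hom(V_i^\circ)\leq4(1-\theta)\hom(\widehat V_0).
\end{equation}
Let $n_*$ be the number of vertices of color $*$. Apply \eqref{eq:error} to the out-neighborhood in $G$ of each of them, and sum. Together with \eqref{eq:few}, this yields
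\[
\hom(\widehat V_0)\leq\beta\, n_*\hom(B_0,G)+M(1-\theta)\hom(\widehat V_0).
\]
By the first factor of \eqref{eq:theta}, the quotient $\hom(\widehat V_0)/(n_*\hom(B_0,G))$ lies between $q\theta$ and $1$. This proves \eqref{eq:qtheta}. Since $1/\theta\geq1+(1-\theta)$ and $\beta>1/2$, Bernoulli's inequality gives
\[
\beta\,\theta^{-2M}\geq\beta+2\beta M(1-\theta)\geq q\,\theta,
\]
which is the required bound.

\medskip
\noindent{\bf Sharpness.} Given $0\leq c<\beta$, take $G$ from item~2 of Lemma~\ref{lem:main}. For a large integer $m$, build $G'$ from the following disjoint {\it pieces}:
\begin{itemize}
\item an $m^2$-fold blow-up of $G$, together with $m^2$ apices of color $*$;
\item the pattern $V_0^\circ$ with each vertex, including its apex, replaced by $m$ copies;
\item for each $i\in[r]$, one copy of $V_i^\circ$.
\end{itemize}
Let each apex dominate the non-apex vertices of its own piece, and be dominated by the non-apex vertices of all other pieces. Orient the remaining pairs arbitrarily.

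A homomorphism from $V_i^+$ stays in the piece containing the image of its apex. So $\hom(V_i^+)=\hom(\widehat V_i)+\hom(V_i^\circ)$. As $\hom(V_i,G)=0$ for $i\geq1$, the last $r$ factors of \eqref{eq:theta} equal $1$. So does the first. Moreover,
\[
\hom(\widehat V_0)\geq m^{2k+2},\qquad \hom(V_0^\circ)=m^{k+1},\qquad \hom(O)=(m+r(k+1))^{k+1}.
\]
Hence $\theta\to1$ as $m\to\infty$, while $q>c$ does not depend on $m$.
\end{proof}

\subsection{Removing the colors}

A {\it module} of a tournament is a vertex set $X$ such that every vertex $v\notin X$ satisfies $v\Rightarrow X$ or $X\Rightarrow v$. For a prime $p\equiv3\pmod4$, the Paley tournament on $\F_p$ has $u\to v$ when $v-u$ is a non-zero square. It is regular, and its skew adjacency matrix $S$ satisfies $SS^{\mathsf T}=pI-\mathbf 1\mathbf 1^{\mathsf T}$. We need two standard consequences.

\begin{claim}\label{cl:paley}
In the Paley tournament, every module other than $\F_p$ has at most one vertex, and every transitive subtournament has at most $2\sqrt p+1$ vertices.
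\end{claim}

\begin{proof}
A module other than $\F_p$ lies in an in- or out-neighborhood, so it has at most $(p-1)/2$ vertices. By the matrix identity, any two vertices are distinguished by $(p-1)/2$ other vertices, and a module containing the two must contain all of these. This proves the first assertion. If $X\Rightarrow Y$, then $|X||Y|=\mathbf 1_X^{\mathsf T}S\mathbf 1_Y\leq\sqrt{p|X||Y|}$, so $|X||Y|\leq p$. The second assertion follows by halving a transitive subtournament.
\end{proof}

Given a color set $C$, fix a prime $p\equiv 3\pmod 4$ with $p>(2|C|+3)(2\sqrt p+1)$, and let $F$ be its Paley tournament. Then $F$ cannot be covered by $2|C|+3$ transitive sets. Order the subsets of $C$ linearly, with $C$ first and $\emptyset$ second. Let $R$ be the tournament made of copies $F_\Lambda$ of $F$, one for each $\Lambda\subseteq C$, with $F_\Lambda\Rightarrow F_{\Lambda'}$ when $\Lambda$ precedes $\Lambda'$.

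For a pattern $P$, obtain the uncolored digraph $P^*$ from the disjoint union of $R$ and $P$ by adding, for all $v\in V(P)$ and $\Lambda\subseteq C$, the arcs
\[
F_\Lambda\Rightarrow v\ \text{ if }\cL(v)\subseteq\Lambda,\qquad\qquad v\Rightarrow F_\Lambda\ \text{ if }\cL(v)\cap\Lambda=\emptyset.
\]
In particular $F_C\Rightarrow v\Rightarrow F_\emptyset$, and $P^*$ is a connected oriented graph.

\begin{lem}\label{lem:root}
The following hold.
\begin{enumerate}
\item Let $\alpha>0$, and let $P,Q$ be patterns with $P$ plain. If $\hom(P,G)\leq\alpha\hom(Q,G)$ for all colored tournaments $G$, then $\hom(P^*,T)\leq\alpha\hom(Q^*,T)$ for all tournaments $T$.
\item Let $G$ be a colored tournament with transitive color classes, and let $m$ be odd. There are a regular tournament $T_m$ of order $(2|G|+2^{|C|+1}+1)pm$ and a $pm$-fold blow-up $G_m$ of $G$ such that $\hom(R,T_m)\geq m^{|R|}$ and, for every pattern $P$,
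\[
\hom(P^*,T_m)=\hom(R,T_m)\hom(P,G_m).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For item~1, fix a homomorphism $\phi:R\to T$. Give a vertex $x$ of $T$ the color $c$ if $\phi(F_\Lambda)\Rightarrow x$ for all $\Lambda\ni c$ and $x\Rightarrow\phi(F_\Lambda)$ for all $\Lambda\not\ni c$. No vertex gets two colors. Let $G_\phi$ be induced by the vertices that get one. Then $\phi$ has exactly $\hom(P,G_\phi)$ extensions to $P^*$, and at least $\hom(Q,G_\phi)$ extensions to $Q^*$. Now sum over $\phi$.

For item~2, add to $G$ a vertex $r_\Lambda$ for each $\Lambda\subseteq C$. Join these vertices transitively in the chosen order, and for $x\in V(G)$ put $r_\Lambda\to x$ exactly when the color of $x$ is in $\Lambda$. Call the result $U$. Extend $U$ to a tournament $U'$ by adding a vertex $\infty$ and a vertex $u'$ for each $u\in V(U)$, with the arcs
\[
u\to u'\to\infty\to u\ \text{ for all }u,\qquad\quad v\to u'\to v'\to u\ \text{ whenever }u\to v\text{ in }U.
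\]
Every vertex of $U'$ has out-degree $|U|$, so $U'$ is regular. It is covered by $2|C|+3$ transitive sets, so it contains no copy of $F$. The out-neighbors of $r_C$ are $r_C'$ and the other vertices of $U$, and $r_\emptyset\to r'_C$. Therefore
\begin{equation}\label{eq:between}
\{u\in V(U'):\ r_C\to u\to r_\emptyset\}=V(G).
\end{equation}

For odd $n$, let $Z_n$ be the tournament on $\mathbb{Z}_n$ with the arcs $i\to i+j$ for $1\leq j<n/2$. It is regular and is covered by two transitive sets. Let $F[Z_m]$ be $F$ with every vertex replaced by $Z_m$. Obtain $T_m$ from $U'$ by replacing each $r_\Lambda$ by a copy $K_\Lambda$ of $F[Z_m]$, and every other vertex by $Z_{pm}$. Then $T_m$ is regular and has the stated order. The sets replacing $V(G)$ form $G_m$. Clearly $\hom(R,T_m)\geq m^{|R|}$.

The sets replacing the vertices of $U'$ are modules of $T_m$. By Claim~\ref{cl:paley}, a copy of $F$ either lies in one of them or meets each of them at most once. Neither $U'$ nor $Z_{pm}$ contains $F$, so the copy lies in some $K_\Lambda$. By the same argument, it has exactly one vertex in each copy of $Z_m$ forming $K_\Lambda$. Hence
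\begin{equation}\label{eq:both}
\text{every vertex of $K_\Lambda$ has both an in-neighbor and an out-neighbor in this copy of $F$.}
\end{equation}
Let $\phi:R\to T_m$ be a homomorphism. By \eqref{eq:both}, it sends different $F_\Lambda$ into different sets $K_{\Lambda'}$. It preserves their order, so $\phi(F_\Lambda)\subseteq K_\Lambda$ for all $\Lambda$. By \eqref{eq:between} and \eqref{eq:both}, any extension of $\phi$ to $P^*$ sends $P$ into $G_m$. Finally, a vertex of $G_m$ is joined to $\phi(R)$ as required for $v\in V(P)$ if and only if its color is in $\cL(v)$. So $\phi$ has exactly $\hom(P,G_m)$ extensions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an integer $a\geq1$ with $\alpha<2^a$, and then an integer $b\geq1$ such that $\beta:=(\alpha/2^a)^{1/b}$ exceeds $3/4$. The number $\beta<1$ is left-c.e., so Lemma~\ref{lem:absorb} provides $A_1$ and $B_1$.

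To produce the factor $2^a$, take two new colors $1$ and $2$. Let $A_2$ consist of three isolated vertices with colors $1,1,2$. Let $B_2$ consist of an isolated vertex of color $2$ and an arc whose ends both have the list $\{1,2\}$. If the two classes have sizes $n_1$ and $n_2$, then
\[
\hom(A_2)=n_1^2n_2,\qquad\hom(B_2)=\binom{n_1+n_2}{2}n_2.
\]
Thus $\hom(A_2)\leq2\hom(B_2)$ always. For $n_1,n_2\geq1$, the ratio of the two counts is at least $2n_1^2/(n_1+n_2)^2$, and this lower bound is unchanged by blow-ups.

Let $P$ be the disjoint union of $b$ copies of $A_1$ and $a$ copies of $A_2$. Define $Q$ likewise from $B_1$ and $B_2$. Then $P$ is plain, $|P|=|Q|$, and $\hom(P,G)\leq\alpha\hom(Q,G)$ for all $G$. Put $A:=P^*$ and $B:=Q^*$. Item~1 of Lemma~\ref{lem:root} gives item~1 of the theorem.

Now let $0\leq c<\alpha$. Take a colored tournament in which $\hom(A_1)/\hom(B_1)$ is close to $\beta$, and add many vertices of color $1$ and one of color $2$. Make every color class transitive, which changes none of the counts. With suitable choices we get a colored tournament $G$ and a number $c'>c$ such that every blow-up of $G$ satisfies $\hom(P)\geq c'\hom(Q)>0$. By item~2 of Lemma~\ref{lem:root},
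\[
\hom(A,T_m)-c\hom(B,T_m)\geq(1-c/c')\hom(A,T_m)\geq(1-c/c')\,m^{|A|}
\]
for all odd $m$. Since $|T_m|/m$ is constant, item~2 of the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:fixed} and~\ref{cor:approx}]
Let $\mathcal K\subseteq\N$ be the halting set, and put $\alpha:=\sum_{n\in\mathcal K}4^{-n}$. Enumerating $\mathcal K$ shows that $\alpha$ is left-c.e. It is not computable, because approximations to $\alpha$ determine membership in $\mathcal K$. Take $A,B$ from Theorem~\ref{thm:main}. In every version of the problem in Corollary~\ref{cor:fixed}, the answer is ``yes'' exactly when $c\geq\alpha$. An algorithm would therefore compute $\alpha$ by bisection.

The disjoint unions of $n$ copies of $A$ and of $n$ copies of $B$ have best constant $\alpha^n$. Approximating this within a factor of $\rho$ determines $\alpha$ within a factor of $\rho^{1/n}$. Doing so for all $n$ would again compute $\alpha$.
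\end{proof}

\section{Proof of Main Lemma~\ref{lem:main}}\label{sec:4}

Fix $\beta\in(3/4,1)$ and a computable non-decreasing sequence of rationals $\beta_n\to\beta$. For a graph $H$ with vertex set $[h]$, let $M_H$ be its adjacency matrix, and put
\[
q(H):=\frac{\lambda(H)}{1+\lambda(H)},\qquad\cH:=\{H:\ q(H)<\beta\}.
\]
By Theorem~\ref{thm:shearer}, the values $q(H)$ are dense in $[3/4,1]$. Hence
\begin{equation}\label{eq:sup}
\sup_{H\in\cH}q(H)=\beta.
\end{equation}
We extend the $h\times h$ matrices $I$ and $I+M_H$ by zero columns, so that their columns are indexed by $\N$.

\subsection{The machine and its tables}\label{sub:machine}

We use a nondeterministic Turing machine with one tape, whose cells are indexed by $\N$. Cell $0$ holds a marker and is never visited. At time $0$ all other cells are blank and the head is on cell $1$. Each tape letter carries two {\it output bits}, which are $0$ for the blank and the marker. The machine works as follows.
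\begin{enumerate}
\item It guesses a graph $H$ on some set $[h]$ and an integer $n$, writing them from left to right.
\item It tests whether the algebraic number $q(H)$ is less than $\beta_n$. If not, it moves right forever.
\item Otherwise it enters a special {\it print state} exactly $h$ times, at times $t_1<\dots<t_h$. At time $t_i$, the two output bits of every cell $j$ are the $(i,j)$ entries of $I$ and of $I+M_H$, in this order.
\item It then moves to a cell beyond cell $h$ and enters the {\it halting state}, after which its configuration never changes.
\end{enumerate}
The graphs printed by halting runs are exactly the members of $\cH$. A run that does not halt visits infinitely many cells.

The {\it table} of a run is the array $(\tau_{ij})_{i,j\in\N}$ in which $\tau_{ij}$ records the letter in cell $j$ at time $i$. If the head is there, $\tau_{ij}$ also records the state and the instruction about to be executed. We encode these finitely many symbols as elements of $\F_2^s$ for a fixed $s$.

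As usual, tables are characterized by their blocks of two consecutive rows and three consecutive columns. Namely, there are sets $\cB,\cB_{\rm top},\cB_{\rm left}$ of $2\times3$ arrays such that an array indexed by $\N^2$ is a table if and only if all its blocks are in $\cB$, those meeting row $0$ are in $\cB_{\rm top}$, and those meeting column $0$ are in $\cB_{\rm left}$. Here $\cB_{\rm left}$ puts markers in column $0$, and $\cB_{\rm top}$ then forces a starting configuration in row $0$. The set $\cB$ requires that all entries are symbols, and that the letter, the presence of the head and the state in the lower middle entry are those dictated by the three upper entries.

\subsection{Constructing the patterns}\label{sub:patterns}

\subsubsection{The forbidden patterns $V_1,\dots,V_r$}

Let $J:=\{0,1,\dots,s+1\}\times\{0,1\}$ and $\ell:=|J|$. We use the same name for a color and for its class. The colors are
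\[
W,\qquad Y_1,Y_2,Y_3,Y_4,\qquad X_\iota,\qquad U^1_{\iota,\mu},\,U^2_{\iota,\mu},\,U^3_{\iota,\mu}\qquad(\iota\in J,\ \mu\in\{\text{reset},\text{step}\}).
\]
The vertices in $Y_1\cup Y_3$ are {\it row vertices}, and those in $Y_2\cup Y_4$ are {\it column vertices}.

The {\it comb} $L_{\iota,\mu}$ is the plain pattern with vertices $x,x'$ of color $X_\iota$, a vertex $g$ of color $W$, vertices $u_i$ of color $U^i_{\iota,\mu}$ for $i\in[3]$, and the five arcs
\begin{equation}\label{eq:comb}
u_1\to u_2\to u_3,\qquad u_1\to x,\qquad u_2\to g,\qquad u_3\to x'.
\end{equation}
It encodes a ternary relation on $(x,g,x')$. There are $2\ell$ combs.

\begin{dfn}
Let $G$ be a colored tournament. A {\em frame} is a tuple $z=(z_\iota)_{\iota\in J}$ with $z_\iota\in X_\iota$.
\begin{itemize}
\item A frame $z$ is {\em valid} if $z_{s+1,0}\to z_{s+1,1}$, and $z_{s+1,b}\to z_{k,b}$ for all $k\leq s$ and $b\in\{0,1\}$.
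\item There is a {\em $\mu$-move} from $z$ to $z'$ if, for some $g\in W$, the triple $(z_\iota,g,z'_\iota)$ extends to a homomorphism from $L_{\iota,\mu}$ for every $\iota\in J$. We write $z\step z'$ for a step-move. A frame is {\em initial} if some reset-move ends in it.
\item For frames $z,w$, the vector $\tau(z,w)\in\F_2^s$ has $k$-th coordinate $\sum_{b,b'\in\{0,1\}}[z_{0,b},w_{k,b'}]$ modulo $2$.
\item For a row or column vertex $y$, let $\langle y,z\rangle:=[y,z_{0,0}]+[y,z_{0,1}]$ modulo $2$. We say that $y$ {\em points at} $z$ if $\langle y,z\rangle=0$ and there is a move $z\step z'$ with $\langle y,z'\rangle=1$.
\end{itemize}
\end{dfn}

A valid frame should be thought of as a natural number, a step-move as adding one, and $\tau(z,w)$ as an entry of a table.

\begin{dfn}
A colored tournament is {\em legal} if the following rules hold for all valid frames $z,w$, all row vertices $y$ and all column vertices $y'$.
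\begin{itemize}
\item[{\bf (R1)}] Every initial frame is valid. If $z\step z'$, then $z'$ is valid.
\item[{\bf (R2)}] If $z=z^0\step z^1$ and $w=w^0\step w^1\step w^2$, then the array $(\tau(z^i,w^j))$ is in $\cB$. It is in $\cB_{\rm top}$ if $z$ is initial, and in $\cB_{\rm left}$ if $w$ is initial.
\item[{\bf (R3)}] If $z$ is initial, then $\langle y,z\rangle=\langle y',z\rangle=0$. If $\tau(z,w)$ shows the halting state, then $\langle y,z\rangle=\langle y',w\rangle=1$.
\item[{\bf (R4)}] If $y$ points at $z$ and $\tau(z,w)$ shows the head, then $\tau(z,w)$ shows the print state.
\item[{\bf (R5)}] Suppose that $y$ points at $z$ and $y'$ points at $w$. Then $[y,y']$ is the second output bit of $\tau(z,w)$ if $(y,y')\in Y_1\times Y_4$, and the first output bit otherwise.
\end{itemize}
Each assertion is quantified only over the objects that it mentions.
\end{dfn}

The existence of a move is only ever a hypothesis in these rules. Hence subtournaments of legal tournaments are legal. Moreover, there is a constant $\omega$ such that every illegal tournament has an illegal subtournament on at most $\omega$ vertices, namely the vertices of one violation together with witnesses for its moves.

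Let $V_1,\dots,V_r$ be the illegal colored tournaments on at most $\omega$ vertices, with the arcs inside color classes deleted. These are plain proper patterns. The rules involve only arcs between different colors and never ask two vertices to be distinct. So a homomorphism from $V_i$ carries a violation to a violation, and
\begin{equation}\label{eq:legal}
G\text{ is legal if and only if }\hom(V_i,G)=0\text{ for all }i\in[r].
\end{equation}

\subsubsection{The patterns $A_0$ and $B_0$}

Let $Q$ be the plain pattern with vertices $y_i,\bar y_i$ of color $Y_i$ for $i\in[4]$, and with the arcs
\[
y_1\to y_2\leftarrow y_3\to y_4,\qquad\bar y_1\to\bar y_2\leftarrow\bar y_3\to\bar y_4,\qquad y_1\to\bar y_4.
\]
Let $P$ be $Q$ with the additional arc $\bar y_2\to y_1$.

Let $H$ be a graph on $[h]$, and let $G$ be a colored tournament with no empty class. An {\it $H$-typing} $\pi$ of $G$ gives each row vertex a type in $[h]$ and each column vertex a type in $\N$. Obtain $G^\pi$ from $G$ by reorienting the arcs between row vertices $y$ and column vertices $y'$ so that
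\begin{equation}\label{eq:typed}
[y,y']=\begin{cases}(I+M_H)_{\pi(y),\pi(y')}&\text{if }(y,y')\in Y_1\times Y_4,\\ I_{\pi(y),\pi(y')}&\text{otherwise.}\end{cases}
\end{equation}

\begin{claim}\label{cl:rayleigh}
For $j\in[h]$, let $\xi_j$ be the product over $i\in[4]$ of the proportion of vertices of type $j$ in $Y_i$. Then
\[
d(P,G^\pi)=\xi^{\mathsf T}M_H\xi,\qquad d(Q,G^\pi)=\xi^{\mathsf T}\xi+\xi^{\mathsf T}M_H\xi.
\]
In particular, $d(P,G^\pi)\leq q(H)\,d(Q,G^\pi)$.
\end{claim}

\begin{proof}
The first three arcs of $Q$ say that $y_1,\dots,y_4$ have a common type $j\in[h]$, which has probability $\xi_j$. The next three say that $\bar y_1,\dots,\bar y_4$ have a common type $j'\in[h]$. The arc $y_1\to\bar y_4$ says that $(I+M_H)_{jj'}=1$, and the extra arc of $P$ says that $j\neq j'$. The last assertion follows from $\xi^{\mathsf T}M_H\xi\leq\lambda(H)\,\xi^{\mathsf T}\xi$.
\end{proof}

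For a comb $L$, let $L'$ consist of two copies of $L$ glued along $x$ and $g$. Let $L''$ consist of two copies glued along $x$ and $x'$. With products over all $2\ell$ combs, put
\[
\Delta:=\prod_Ld(L),\qquad\Gamma:=\prod_Ld(L')\,d(L'').
\]
By the Cauchy--Schwarz inequality, $d(L')$ and $d(L'')$ are at least $d(L)^2$. So $\Gamma\geq\Delta^4$.

Set $\gamma:=1/(24\ell)$, and fix an integer $K\geq\omega$ with $(1+\gamma^4)^{-K}\leq3/4$. Let $A_0$ be the disjoint union of $P$ and $4K$ copies of each comb. Let $B_0$ be the disjoint union of $Q$ and $K$ copies of each $L'$ and each $L''$. Then
\begin{equation}\label{eq:AB}
d(A_0)=d(P)\,\Delta^{4K},\qquad d(B_0)=d(Q)\,\Gamma^K.
\end{equation}

Finally, pad $A_0,B_0,V_1,\dots,V_r$ with isolated vertices so that each color appears the same positive number of times in all of them. This changes no value of $d$. If a class of $G$ is empty, then all the padded patterns have count $0$. Otherwise their counts are their densities times a common factor. So it suffices to prove Lemma~\ref{lem:main} with $d$ in place of $\hom$, for the unpadded patterns and for hosts with no empty class.

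\subsection{The tournament $G_H$: item 2 of Lemma~\ref{lem:main}}\label{sub:host}

\begin{lem}\label{lem:host}
For every $H\in\cH$ and every $0\leq c<q(H)$, there is a legal colored tournament $G_H$ with no empty class such that $\Gamma=\Delta^4>0$ and $d(P)>c\,d(Q)$.
\end{lem}

\begin{proof}
Let $(\tau_{ij})$ be the table of a halting run that prints $H$ at times $t_1,\dots,t_h$. Choose $n$ larger than the halting time and than every visited cell. Then $\tau_{ij}=\tau_{\min(i,n),\min(j,n)}$ for all $i,j$. Let $\Omega$ be the vector space over $\F_2$ with basis $v_0,\dots,v_n$, and let $\sigma$ be the linear map with $\sigma v_i=v_{\min(i+1,n)}$. For $\iota=(k,b)\in J$, define maps $\Omega\to\Omega$ by
\[
\psi_{\iota,\text{step}}(x):=\sigma x,\qquad\psi_{\iota,\text{reset}}(x):=b\,v_0.
\]
Let $W$ and all $X_\iota$ be copies of $\Omega$, and let all $U^i_{\iota,\mu}$ be copies of $\Omega^2$. Let $Y_1,\dots,Y_4$ be non-empty sets with types $\pi(y)\in[h]$, to be chosen below. We orient the arcs in four steps, which concern different pairs of classes. All other pairs are oriented arbitrarily.
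\begin{itemize}
\item[{\bf 1.}] {\bf Combs.} Fix $\iota,\mu$. For each $(x,g)\in\Omega^2$, let $u_i$ be its copy in $U^i_{\iota,\mu}$, and insert the arcs \eqref{eq:comb} with $x'=\psi_{\iota,\mu}(x)+g$. All other arcs between these five pairs of classes go in the opposite direction.
\item[{\bf 2.}] {\bf Validity.} For $x\in X_{s+1,0}$ and $x'\in X_{s+1,1}$, put $x\to x'$ exactly when $x+x'\in\{v_0,\dots,v_n\}$. For $x\in X_{s+1,b}$ and $x'\in X_{k,b}$ with $k\leq s$, put $x\to x'$ exactly when $x=x'$ as vectors.
\item[{\bf 3.}] {\bf The table.} For $k\in[s]$, let $[x,x']$ on each $X_{0,b}\times X_{k,b'}$ be the bilinear form whose value at $(v_i,v_j)$ is the $k$-th coordinate of $\tau_{ij}$.
\item[{\bf 4.}] {\bf The output.} Put $i(y):=t_{\pi(y)}$ for a row vertex and $i(y):=\pi(y)$ for a column vertex. On $X_{0,0}$ and on $X_{0,1}$, let $[y,\cdot\,]$ be the linear form that equals $1$ at $v_i$ exactly when $i>i(y)$. Join row vertices to column vertices by \eqref{eq:typed}.
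\end{itemize}

A triple $(x,g,x')$ extends to a homomorphism from $L_{\iota,\mu}$ if and only if $x'=\psi_{\iota,\mu}(x)+g$, and the extension is then unique. So each pair $(x,g)$ and each pair $(x,x')$ has exactly one extension. This gives $\Gamma=\Delta^4>0$.

A frame $z$ is valid exactly when the vector $z_{k,b}$ does not depend on $k$ and $z_{0,0}+z_{0,1}=v_i$ for some $i$. Call this $i$ the index of $z$. The translation $g$ cancels in the sum. So initial frames are valid of index $0$, and a step-move takes a valid frame of index $i$ to a valid frame of index $\min(i+1,n)$. This is (R1). If $z,w$ have indices $i,j$, then $\tau(z,w)=\tau_{ij}$ by bilinearity, which gives (R2). By linearity, $\langle y,z\rangle=1$ exactly when $i>i(y)$. As the machine halts after time $t_h$ and beyond cell $h$, (R3) follows. Finally, $y$ can point at a valid frame only if its index is $i(y)$. So (R4) and (R5) hold by the description of the print times. Thus $G_H$ is legal.

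Let each of $Y_2,Y_3,Y_4$ have one vertex of every type. Choose the numbers of vertices of each type in $Y_1$ nearly proportional to a non-negative eigenvector of $M_H$ for $\lambda(H)$. By Claim~\ref{cl:rayleigh}, this makes $d(P)/d(Q)$ as close to $q(H)$ as we wish.
\end{proof}

\subsection{Proof of Main Lemma~\ref{lem:main}}\label{sub:upper}

Throughout this subsection, $G$ is a colored tournament with no empty class. A {\it ray} in a set $S\subseteq V(G)$ is an infinite sequence of frames $z^0\step z^1\step\cdots$ with $z^0$ initial, where the frames and all moves are taken in $G[S]$. Frames may repeat. A {\it random transversal} consists of one uniformly random vertex from each class, chosen independently.

Fix an integer $m_0\geq\ell$ such that $2m^\ell e^{\ell-\sqrt m}\leq1/3$ for all $m\geq m_0$. The next lemma is the self-correction step. Its tolerance $\gamma^4$ is a constant, independent of the length of any run.

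\begin{lem}\label{lem:ray}
Suppose that $\Delta>0$ and $\Gamma\leq(1+\gamma^4)\Delta^4$. Put $\eta:=2^{-\ell-1}\Delta$ and $m:=\lceil m_0/\eta^2\rceil$. Then the union $S$ of $m$ independent random transversals contains a ray with probability at least $1/2$.
\end{lem}

\begin{proof}
Fix a comb $L=L_{\iota,\mu}$. Let $\varphi(x,g,x')$ be the probability that random $u_1,u_2,u_3$ extend $(x,g,x')$ to a homomorphism from $L$, divided by $d(L)$. Put
\[
\varphi_1(x,g):=\E_{x'}\,\varphi(x,g,x'),\qquad\varphi_2(x,x'):=\E_g\,\varphi(x,g,x').
\]
Both functions have mean $1$. Their second moments are $d(L')/d(L)^2$ and $d(L'')/d(L)^2$, which are at most $\Gamma/\Delta^4\leq1+\gamma^4$. Hence $\E|\varphi_1-1|\leq\gamma^2$ and $\E|\varphi_2-1|\leq\gamma^2$.

Call $x\in X_\iota$ {\it good} if, for both values of $\mu$,
\[
\E_g|\varphi_1(x,g)-1|\leq\gamma\qquad\text{and}\qquad\E_{x'}|\varphi_2(x,x')-1|\leq\gamma.
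\]
By Markov's inequality, at most a $4\gamma$ fraction of $X_\iota$ is not good. Call a frame good if all its entries are good.

Let $\varphi_3(x,g):=\E_{x'}\big[\varphi(x,g,x')\mathbf 1_{x'\text{ good}}\big]\leq\varphi_1(x,g)$. For good $x$,
\[
\E_g\big[\varphi_1(x,g)-\varphi_3(x,g)\big]=\E_{x'}\big[\varphi_2(x,x')\mathbf 1_{x'\text{ not good}}\big]\leq4\gamma+\gamma.
\]
So $\E_g|\varphi_3(x,g)-1|\leq6\gamma$, and $\varphi_3(x,g)\geq1/2$ for all but a $12\gamma$ fraction of the vertices $g\in W$.

Now fix a good frame $z$ and a kind of move $\mu$. Since $12\gamma\ell=1/2$, at least half of all $g\in W$ satisfy $\varphi_3(z_\iota,g)\geq1/2$ for the $\ell$ combs $L_{\iota,\mu}$ simultaneously. Apart from $W$, these combs use disjoint sets of colors. Therefore a random transversal contains a good frame $z'$, together with witnesses for a $\mu$-move from $z$ to $z'$, with probability at least
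\[
\frac12\prod_{\iota\in J}\frac{d(L_{\iota,\mu})}{2}\geq\eta.
\]

A frame in $S$ is specified by choosing one of the $m$ transversals for each of its $\ell$ entries. At least $m-\ell$ transversals are not chosen, and they are independent of this frame. Hence the probability that, for some $\mu$, some good frame in $S$ has no $\mu$-move in $G[S]$ to a good frame is at most
\[
2m^\ell(1-\eta)^{m-\ell}\leq2m^\ell e^{\ell-\sqrt m}\leq\frac13,
\]
where we used $\eta m\geq\sqrt m$ and $m\geq m_0$. The first transversal contains a good frame with probability at least $1-4\gamma\ell=5/6$. So with probability at least $1/2$, we can start from a good frame of $S$, make one reset-move, and then make step-moves forever.
\end{proof}

A ray in a finite legal set spells out a halting run, and this run controls the arcs between row and column vertices.

\begin{lem}\label{lem:decode}
Suppose that $G[S]$ is legal and $S$ contains a ray. Then there are $H\in\cH$ and an $H$-typing $\pi$ of $G$ with the following property. Whenever $y$ is a row vertex, $y'$ is a column vertex and $G[S\cup\{y,y'\}]$ is legal, the arc between $y$ and $y'$ is the same in $G$ and in $G^\pi$.
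\end{lem}

\begin{proof}
Let $z^0,z^1,\dots$ be the ray. By (R1), all $z^i$ are valid. By (R2), the array $(\tau(z^i,z^j))_{i,j\in\N}$ is the table of a run. There are only finitely many frames, so this table has only finitely many distinct rows. The head thus visits finitely many cells, and the run halts. Let $H\in\cH$ be the graph it prints, at times $t_1,\dots,t_h$.

For a row or column vertex $y$ of $G$, let $i(y)$ be the least $i$ with $\langle y,z^i\rangle=0$ and $\langle y,z^{i+1}\rangle=1$, if there is one. Give a row vertex $y$ the type $j$ if $i(y)=t_j$. Give a column vertex $y'$ the type $i(y')$. Vertices that receive no type in this way get type $1$.

Suppose that $G[S\cup\{y,y'\}]$ is legal. By (R3), both $i(y)$ and $i(y')$ exist. So $y$ points at $z^{i(y)}$ and $y'$ points at $z^{i(y')}$. Row $i(y)$ of the table shows the head somewhere, so $i(y)$ is a print time by (R4). Now (R5) is exactly \eqref{eq:typed}.
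\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Item~2 follows from \eqref{eq:sup}, Lemma~\ref{lem:host}, \eqref{eq:legal} and \eqref{eq:AB}.

For item~1, the inequality $d(A_0)\leq d(B_0)$ follows from \eqref{eq:AB}, because $d(P)\leq d(Q)$ and $\Delta^4\leq\Gamma$. Put
\[
\nu:=\sum_{i=1}^rd(V_i,G),\qquad N:=2\big((m_0+3)4^{\ell+1}\big)^\omega.
\]
It remains to show that $d(A_0)\leq\beta\,d(B_0)+N\nu$. This is trivial if $\Delta=0$. If $\Gamma>(1+\gamma^4)\Delta^4$, then $d(A_0)\leq\frac34\,d(B_0)$ by the choice of $K$. So we may assume the hypotheses of Lemma~\ref{lem:ray}, and we take $\eta$, $m$ and the random set $S$ from there. We claim that
\begin{equation}\label{eq:PQ}
d(P,G)\leq\beta\,d(Q,G)+\delta,\qquad\text{where }\delta:=2(m+2)^\omega\nu.
\end{equation}
We may assume $\delta<1$. Independently of $S$, choose a uniformly random color-preserving map $\chi:V(Q)\to V(G)$. Altogether we have then sampled at most $m+2$ independent vertices from each class. If they induce an illegal tournament, then some $V_i$ appears on at most $\omega$ distinct samples. By the union bound, this has probability at most $(m+2)^\omega\nu=\delta/2$.

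By Lemma~\ref{lem:ray}, we can therefore fix an outcome $S$ that contains a ray and for which $G[S\cup\chi(V(Q))]$ is illegal with probability at most $\delta$ over $\chi$. As $\delta<1$, the tournament $G[S]$ is legal. Take $H$ and $\pi$ from Lemma~\ref{lem:decode}, and consider the random variable
\[
\mathbf 1[\chi\text{ is a homomorphism from }P]-\beta\cdot\mathbf 1[\chi\text{ is a homomorphism from }Q].
\]
It takes values in an interval of length $1$. Outside an event of probability at most $\delta$, it has the same value for the hosts $G$ and $G^\pi$. Its mean for $G^\pi$ is at most $0$, by Claim~\ref{cl:rayleigh} and $q(H)<\beta$. This proves \eqref{eq:PQ}.

Since $m+2\leq(m_0+3)\eta^{-2}$, we have $\delta\leq N\Delta^{-2\omega}\nu$. Multiplying \eqref{eq:PQ} by $\Delta^{4K}$, and using $\Delta\leq1$ and $K\geq\omega$, we conclude that
\[
d(A_0)\leq\beta\,d(Q)\,\Delta^{4K}+N\Delta^{4K-2\omega}\nu\leq\beta\,d(B_0)+N\nu.\qedhere
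\]
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:sharp}}\label{app}

We use two standard facts. First, a fixed computable real can be compared with any given real algebraic number. If it is algebraic, we build it into the algorithm, and otherwise we approximate until the two numbers separate.

Second, let $U$ be a uniformly random $m$-subset of a tournament $T$. The proportion of injective maps from $D$ that are homomorphisms is preserved in expectation when we pass from $T$ to $T[U]$. A random map into either tournament fails to be injective with probability at most $|D|^2/(2m)$. Hence
\begin{equation}\label{eq:sample}
\big|t(D,T)-\E\,t(D,T[U])\big|\leq|D|^2/m.
\end{equation}

\begin{proof}[Proof of item 1]
Assume that $\kappa(A,B)$ is finite, so that $t(B,T)=0$ implies $t(A,T)=0$. Put $a:=|A|$ and $b:=|B|$. Let $\kappa_m$ be the best constant for tournaments of order $m$. This is a rational number computable from $m$, and $\kappa(A,B)=\sup_m\kappa_m$. It suffices to show that $\kappa_n\leq\kappa_m+O(1/m)$ for all large $m$ and all $n\geq m$, since then $\max_{n\leq m}\kappa_n$ is within $O(1/m)$ of $\kappa(A,B)$. Let $T$ have order $n\geq m$.

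Suppose that $B$ is a tournament. Every homomorphism from $B$ to $T$ is injective, so its image lies in $U$ with probability at most $(m/n)^b$. For a homomorphism from $A$, this probability is at least $(m-a)^a/n^a$. Taking expectations in $t(A,T[U])\leq\kappa_m\,t(B,T[U])$ gives
\[
(1-a/m)^a\,t(A,T)\leq\kappa_m\,t(B,T),
\]
as required.

Suppose that $B$ is acyclic. Any $2^b$ vertices of a tournament contain a transitive set of size $b$, and hence a copy of $B$. By averaging, $t(B,T)$ is bounded below by a positive constant for $n\geq2^b$. By \eqref{eq:sample}, we have $t(A,T)\leq\kappa_m\,t(B,T)+(\kappa_mb^2+a^2)/m$, and dividing by $t(B,T)$ gives the required bound.
\end{proof}

\begin{proof}[Proof of item 2]
Let $\mathcal T$ be the set of all values $t(D,T)$. Let $a_n$ and $b_n$ be the least and greatest values for tournaments of order $n$, and put $\epsilon_n:=|D|^2/n$. By \eqref{eq:sample}, we have $a_n\geq a_m-\epsilon_m$ and $b_n\leq b_m+\epsilon_m$ for $n\geq m$. So the limits $a:=\lim a_n$ and $b:=\lim b_n$ exist. Blowing up a tournament of order $m$ increases the density of $D$ by an amount in $[0,\epsilon_m]$. Therefore
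\[
|a-a_m|\leq\epsilon_m,\qquad b_m\leq b\leq b_m+\epsilon_m.
\]
In particular, $a$ and $b$ are computable, and no element of $\mathcal T$ exceeds $b$. Reversing one arc in a tournament of order $n$ changes the density by at most $|D|^2/n^2$. Hence the closure of $\mathcal T$ contains $[a,b]$.

The set $\{x:f(x)<0\}$ is a finite union of open intervals $(u,w)$ with algebraic or infinite endpoints, which can be computed from $f$. We must decide whether such an interval meets $\mathcal T$. It does if it meets $[a,b]$, and it does not if $u\geq b$. If $w<a$, then only the finitely many orders $m$ with $a-\epsilon_m<w$ matter, and we check them all.

The remaining case is $w=a$. If infinitely many elements of $\mathcal T$ lie below $a$, then they accumulate at $a$, and the interval meets $\mathcal T$. Otherwise we compare the interval with the finite list of these elements. Which alternative holds, and the list, depend only on $D$, so both can be built into the algorithm.
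\end{proof}

\end{document}
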